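% Claude. Autonomous unpublished manuscript
\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newc... [57,507 characters not shown] ...

Olshanski, \emph{Infinite random matrices and ergodic measures}, Comm. Math. Phys. 223 (2001), 87--123.
\bibitem{Cohen} M. B. Cohen, J. Kelner, R. Kyng, J. Peebles, R. Peng, A. B. Rao, A. Sidford, \emph{Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations}, FOCS 2018.
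\bibitem{Drogin} R. Drogin, \emph{Localization of one-dimensional random band matrices}, arXiv:2508.05802.
\bibitem{ER} L. Erd\H{o}s, V. Riabov, \emph{The zigzag strategy for random band matrices}, preprint (2025).
\bibitem{FZ} J. Fan, G. Zou, \emph{Poisson statistics of one-dimensional random band matrices}, arXiv:2609.23389.
\bibitem{GR} P. Ghosal, G. Remy, \emph{Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices}, arXiv:2611.15085.
\bibitem{GA} S. Gnutzmann, A. Altland, \emph{Universal spectral statistics in quantum graphs}, Phys. Rev. Lett. 93 (2004), 194101.
\bibitem{Izrailev} F. M. Izrailev, \emph{Simple models of quantum chaos: spectrum and eigenfunctions}, Phys. Rep. 196 (1990), 299--392.
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.
\bibitem{KK} R. Killip, R. Kozhan, \emph{Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices}, arXiv:1501.05160.
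\bibitem{KS} T. Kottos, U. Smilansky, \emph{Quantum chaos on graphs}, Phys. Rev. Lett. 79 (1997), 4794--4797.
\bibitem{KySa} R. Kyng, S. Sachdeva, \emph{Approximate Gaussian elimination for Laplacians: fast, sparse, and simple}, FOCS 2016.
\bibitem{LLN} Y. Li, M. Liu, J. Najnudel, \emph{Bulk limits of the truncated circular beta ensembles}, arXiv:2610.27753.
\bibitem{LV} Y. Li, B. Valk\'o, \emph{Edge limits of truncated circular beta ensembles}, preprint.
\bibitem{Lloyd} P. Lloyd, \emph{Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian}, J. Phys. C 2 (1969), 1717--1725.
\bibitem{Neretin} Yu. A. Neretin, \emph{Hua-type integrals over unitary groups and over projective limits of unitary groups}, Duke Math. J. 114 (2002), 239--266.
\bibitem{OAI} OpenAI, \emph{Fixed-energy universality for weak Anderson disorder on random regular graphs}, preprint (2026), github.com/openai/math.
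\bibitem{PW} Z. Pluha\v{r}, H. A. Weidenm\"uller, \emph{Universal quantum graphs}, Phys. Rev. Lett. 112 (2014), 144102.
\bibitem{Tanner} G. Tanner, \emph{Unitary-stochastic matrix ensembles and spectral statistics}, J. Phys. A 34 (2001), 8485--8500.
\bibitem{Tropp} J. A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. 16 (2011), 262--270.
\bibitem{YY} H.-T. Yau, J. Yin, \emph{Delocalization of one-dimensional random band matrices}, arXiv:2501.01718.
\bibitem{ZS} K. \.Zyczkowski, H.-J. Sommers, \emph{Truncations of random unitary matrices}, J. Phys. A 33 (2000), 2045--2057.
\end{thebibliography}

\end{document}
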